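\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\PP{{\cal P}}
\newcommand\NAE{{\cal N}}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Ramsey arrowing---complexity classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ arrows a graph $H$ if every $2$-coloring of the edges of $G$ contains a monochromatic copy of $H$.
It has been known since the 1970s that deciding whether a graph arrows the triangle is coNP-complete.
The same was proven for $3$-connected graphs by Burr [Mathematics of Ramsey Theory (1990), 46--52] and
for paths with at least four vertices by Hassan, Hemaspaandra and Radziszowski [FCT 2023],
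while the problem is easy for stars and for matchings.

We determine the complexity for every fixed graph $H$, connected or not:
deciding whether a graph arrows $H$ takes polynomial time if $H$ is a star forest, and it is coNP-complete otherwise.
One Ramsey-type step of the proof parallels the method that Kr\'al', Ku\v cer\'ak, Lamaison and Tardos [arXiv:2505.17325] used to classify palettes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graph Ramsey theory is built around the arrowing relation.
A graph $G$ \emph{arrows} a graph $H$, written $G\to H$,
if every red/blue coloring of the edges of $G$ contains a monochromatic copy of $H$.
Burr, Erd\H os and Lov\'asz~\cite{BurEL76} started the systematic study of the class of all graphs that arrow a given graph.
We are concerned with recognizing the members of this class:
for a fixed graph $H$, the problem \textsc{$H$-Arrowing} asks whether an input graph arrows $H$.
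The problem belongs to coNP.
When $H$ is the triangle, its complement appears among the NP-complete problems of Garey and Johnson~\cite{GarJ79},
who credit the result to Burr.

Burr~\cite{Bur90} showed that \textsc{$H$-Arrowing} is coNP-complete for every $3$-connected graph $H$.
Rutenburg~\cite{Rut86} proved this for the path with four vertices, and
Hassan, Hemaspaandra and Radziszowski~\cite{HasHR23} for all longer paths.
Polynomial time algorithms are known for stars and for matchings~\cite{BurEL76,Bur90}.
Related results concern the off-diagonal problem, where the two colors have different targets~\cite{Has24}, and
colorings that avoid homomorphic images of cliques and odd cycles~\cite{BarMP25}.
For vertex colorings avoiding an induced graph, a full classification was given by Achlioptas~\cite{Ach97}.
A classification for edge colorings is the goal set out in~\cite{HasHR23,Has24}, and
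its diagonal case is the following question.

\emph{For which graphs $H$ is \textsc{$H$-Arrowing} solvable in polynomial time, and for which is it coNP-complete?}

We settle this question in Theorem~\ref{thm:main}.
The problem is solvable in polynomial time if every component of $H$ is a star or an isolated vertex, and
it is coNP-complete for all other graphs $H$.

The classical hardness proofs use signal senders~\cite{BurEL76,BurNR85},
which are gadgets that force two particular edges to receive the same color.
This approach meets two obstacles when $H$ has small cuts.
First, gluing gadgets together may create new copies of $H$.
Second, a local violation need not produce a copy of $H$:
if $H$ consists of two triangles joined by a long path,
then a coloring that avoids $H$ may contain many monochromatic triangles.

We phrase our reduction in terms of palettes, as in the work of Kr\'al', Ku\v cer\'ak, Lamaison and Tardos~\cite{KraKLT25} on uniform Tur\'an densities
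(also see~\cite{KinPSS25}).
A \emph{palette} is a pair $\PP=(C,T)$ with $T\subseteq C^3$, and
a \emph{homomorphism} between palettes is a map of their elements that sends triples to triples.
To compare the hypergraphs colorable by two palettes,
they generate a random hypergraph from the first palette and consider an arbitrary coloring of it by the second.
They then use regularity and Ramsey's Theorem to find a part of the hypergraph
where the second coloring is governed by a single function of the first.
This function is a homomorphism.
Note that the argument never controls the color of any particular pair of vertices.

One step of our reduction uses a similar Ramsey argument, to make the colors of certain edges depend only on their types.
Let $\NAE$ be the palette with the elements red and blue and with the six non-constant triples.
Deciding whether a palette has a homomorphism to $\NAE$ is the monotone not-all-equal satisfiability problem,
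which is NP-complete~\cite{Lov73,Sch78}.
Given a palette $\PP$, we construct a graph such that
each of its colorings avoiding $H$ yields a homomorphism from $\PP$ to $\NAE$, and vice versa.
Unlike in~\cite{KraKLT25}, the graph has to be locally tree-like and of polynomial size.
For this reason, we rely on the girth Ramsey theorem of Reiher and R\"odl~\cite{ReiR23} and
on the sparse incomparability lemma, which we employ in the way of Feder and Vardi~\cite{FedV98}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:Ramsey} contains the Ramsey statements that we need.
Forests, which admit explicit gadgets, are treated in Section~\ref{sec:forests}.
Section~\ref{sec:cycles} deals with all remaining graphs and ends with the main theorem.
Some off-diagonal consequences are derived in Section~\ref{sec:example}, and
Section~\ref{sec:concl} describes what remains open.

\section{Preliminaries}
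\label{sec:prelim}

The numbers of vertices and edges of a graph $F$ are denoted by $v(F)$ and $e(F)$, and subgraphs need not be induced.
A \emph{coloring} is a red/blue coloring of edges, and it is \emph{$H$-free} if it contains no monochromatic copy of $H$.
Isolated vertices of $H$ do not affect whether a graph with at least $v(H)$ vertices arrows $H$.
Hence, we assume throughout that $H$ has at least one edge and no isolated vertices.

A \emph{block} is a maximal $2$-connected subgraph or a bridge.
Once a root is chosen in each component, the \emph{top} of a block is its vertex closest to the root.
Every vertex is a non-top vertex of at most one block, and a root is a non-top vertex of none.
We often use that any two edges of a $2$-connected graph lie on a common cycle.

We say that $G_1\cup G_2$ is obtained by \emph{gluing along} $G_1\cap G_2$.
A graph is \emph{assembled} from given graphs if it can be built by adding them one at a time,
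each time gluing along the empty graph, a vertex or an edge.
A graph is \emph{prime} if it has at least three vertices and it is not assembled from two proper induced subgraphs.
An induced prime subgraph of an assembled graph is contained in one of the constituents.

The \emph{girth} of a relational structure is half the girth of the incidence multigraph of its elements and tuples.
In particular, no tuple repeats an element if the girth exceeds one.
The next theorem is the deterministic version of the sparse incomparability lemma.

\begin{theorem}[{Kun~\cite{Kun13}}]
\label{thm:Kun}
Fix a finite relational structure $\mathbb B$ and an integer $g$.
There is a polynomial time algorithm that, given a structure $\mathbb X$ of the same signature,
outputs a structure $\mathbb X'$ of girth larger than $g$ such that
$\mathbb X'$ has a homomorphism to $\mathbb X$, and
$\mathbb X'$ has a homomorphism to $\mathbb B$ if and only if $\mathbb X$ does.
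\end{theorem}

For the rest of this section, fix a real $d>1$ and an integer $n\ge 3$, and set
\[\delta(F)=d(v(F)-2)+1-e(F).\]
It holds that $\delta(F_1\cup F_2)=\delta(F_1)+\delta(F_2)-\delta(F_1\cap F_2)$.
The empty graph, a vertex, an edge and two isolated vertices have the values $1-2d$, $1-d$, $0$ and $1$, respectively.
A graph is \emph{sparse} if $\delta(F)\ge 0$ for each of its subgraphs $F$ with at least two vertices.
A sparse graph $F$ is \emph{tight} if $v(F)\ge 3$ and $\delta(F)=0$.
Every tight subgraph of a sparse graph is induced.

\begin{lemma}
\label{lm:prime}
Tight graphs and minimal non-sparse graphs are $2$-connected.
A graph is sparse if all its induced prime subgraphs are sparse.
A tight graph that has no tight subgraph with fewer vertices is prime.
\end{lemma}

\begin{proof}
Let $F$ be a graph with $v(F)\ge 3$ whose proper induced subgraphs are sparse, and
suppose that $F$ is assembled from two of them, say $F_1$ and $F_2$.
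If one of them is a single vertex, then $\delta(F)\ge d$.
Otherwise, $\delta(F)\ge\delta(F_1)+\delta(F_2)\ge 0$, and
$\delta(F)=0$ only if $F_1\cap F_2$ is an edge and both $F_1$ and $F_2$ are tight.
All three assertions follow.
\end{proof}

A colored graph is \emph{thin} if each of its subgraphs with at most $n$ vertices and at most one red edge is sparse.

\begin{lemma}
\label{lm:thin}
Let $G$ be obtained by gluing thin graphs $G_1$ and $G_2$ along the empty graph, a vertex or a red edge.
Then $G$ is thin, and each blue tight subgraph of $G$ with at most $n$ vertices is contained in $G_1$ or in $G_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:prime}, it is enough to consider a $2$-connected subgraph $F$
with at most $n$ vertices and at most one red edge that is contained in neither $G_1$ nor $G_2$.
The gluing is then along a red edge $xy$, and
$F$ is the union of edge-disjoint graphs $F_1\subseteq G_1$ and $F_2\subseteq G_2$ that share exactly $x$ and $y$.
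We have $\delta(F_i)\ge 0$, and if $F_i$ is blue, then $\delta(F_i)=\delta(F_i+xy)+1\ge 1$.
So, $\delta(F)=\delta(F_1)+\delta(F_2)-1$ is non-negative, and it is positive if $F$ is blue.
\end{proof}

\section{Ramsey type results}
\label{sec:Ramsey}

We use the girth Ramsey theorem only for graphs and two colors.

\begin{theorem}[{Reiher and R\"odl~\cite[Theorem 1.7]{ReiR23}}]
\label{thm:girth}
For every graph $F$ and every integer $L$, there is a finite family of copies of $F$ such that
\begin{itemize}
\item every coloring of the union of the family makes some member monochromatic, and
\item any $\ell$ members, $2\le\ell\le L$, can be listed together with at most $\ell-2$ further members so that
      each member shares with the union of the earlier ones either at most one vertex or exactly the two ends of a common edge.
\end{itemize}
\end{theorem}

We also need a similar statement for trees in which the roles of vertices are preserved.
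Its proof is the deletion argument of Erd\H os and Hajnal~\cite{ErdH66}.
A \emph{frame} over a finite non-empty set $\Pi$ is a bipartite graph whose two sides consist of \emph{objects} and \emph{points},
where every point has a \emph{position} in $\Pi$ and every object has exactly one neighbor of each position.
Copies of frames are required to preserve positions.

\begin{lemma}
\label{lm:frame}
Let $D$ be a finite non-empty set, and for $f\in D$, let $\Phi_f$ be a frame over $\Pi$ that is a tree with $k$ objects.
For every $L$, there exist a frame $\Phi$ and a family of copies of the frames $\Phi_f$ in $\Phi$ such that
\begin{itemize}
\item for every map from the objects of $\Phi$ to $D$, there is $f\in D$ such that
      the family contains a copy of $\Phi_f$ with all objects mapped to $f$, and
\item any at most $L$ members can be listed so that each meets the union of the earlier ones
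      in nothing, in one point, or in one object together with its neighbors.
\end{itemize}
\end{lemma}

\begin{proof}
A single object suffices if $k=1$, so we assume that $k\ge 2$.
Let $q=|D|$, let $m=|\Pi|$, and let $\Delta$ be a large integer.
Take a frame $\Phi$ with girth larger than $2(m+1)kL$ in which all points have degree $\Delta$.
Such a frame exists because the free product of $m$ cyclic groups of order $\Delta$ is residually finite:
the objects are the elements of a suitable finite quotient and the points are the cosets of the $m$ factors.
Let $N$ be the number of objects, and refer to the embeddings of $\Phi_f$ in $\Phi$ as \emph{$f$-placements}.

Consider a set of at least $N/q$ objects.
As long as some point has at least one but fewer than $\Delta/(2qm)$ neighbors in the set, remove these neighbors.
There are $mN/\Delta$ points, so at least $N/(2q)$ objects remain.
Embedding the objects of $\Phi_f$ one by one, we find that the set supports at least
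\[\frac{N}{2q}\left(\frac{\Delta}{2qm}-k\right)^{k-1}\ge\varepsilon N\Delta^{k-1}\]
$f$-placements for each $f$, where $\varepsilon>0$ does not depend on $\Delta$.
Keep each placement independently with probability $K\Delta^{1-k}$.
If $K$ is large in terms of $\varepsilon$ and $q$, then Chernoff's inequality and the union bound show that,
with probability at least $3/4$, every such set supports more than $N$ kept $f$-placements for every $f$.

The number of all placements is $O(N\Delta^{k-1})$.
Of these, $O(\Delta^{k-1})$ contain a given object and $O(\Delta^{k-2})$ contain two given objects.
Hence, the incidence graph of the kept placements and the objects has $O(N/\Delta)$ cycles of length at most $2L$ in expectation,
with the implicit constant independent of $\Delta$.
For large $\Delta$, there are at most $N$ such cycles with probability at least $3/4$.
Fix an outcome with both properties and discard one placement from each of the cycles.
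The remaining family has the first property by the pigeonhole principle.

The union of at most $L$ members is a forest.
List them greedily, preferring a member that shares an object with those already listed, and then one that shares a point.
The listed members in any component of the forest have a connected union, so a new member meets them in a subtree or not at all.
If this subtree contained two objects, the preference rule would give a short cycle in the incidence graph.
This proves the second property.
\end{proof}

We now translate Lemma~\ref{lm:frame} to graphs.
A \emph{paired graph} is a graph whose vertices have \emph{labels} from $\{1,2,3,4\}$,
together with a perfect matching whose edges are called \emph{ports};
each port joins either the labels $1$ and $2$ or the labels $3$ and $4$.
Copies of paired graphs preserve labels and ports.

Let $\Gamma$ be a paired graph, let $D$ be a non-empty set of oriented edges of $\Gamma$, and let $\lambda(f)$ be a label for each $f\in D$.
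Let $R$ be a non-empty acyclic set of edges of $H$, oriented so that no vertex is both a head and a tail.
Assume that $R$ is a matching or that $D$ contains no port.
For $f\in D$, an \emph{$f$-configuration} is the following paired graph.
Start with a copy of $H$, called the \emph{tile}.
For every edge of $R$, add a copy of $\Gamma$ and identify its edge $f$ with this edge.
If two edges of $R$ have a common vertex, then their copies share the port containing this vertex; the copies share nothing else.
Finally, give the label $\lambda(f)$ to each vertex of the tile not covered by $R$ and attach a new pendant port to it.
The edges of the tile that correspond to $R$ are \emph{borrowed}, and its other edges are its \emph{own} edges.

\begin{lemma}
\label{lm:amalgam}
For every $L\ge 2$, there is a paired graph $\Gamma'$ that is a union of configurations and has the following properties.
\begin{itemize}
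\item[(a)] Let $\beta(f)$ be a color for each $f\in D$.
If an $H$-free coloring of $\Gamma'$ gives the color $\beta(f)$ to all own edges of all $f$-configurations for every $f$,
then $\Gamma'$ has a copy of $\Gamma$ in which no $f\in D$ has the color $\beta(f)$.
\item[(b)] Any at most $L$ of the configurations can be listed so that each meets the union of the earlier ones
in nothing, in a common copy of $\Gamma$, or in one port of one of its copies of $\Gamma$.
The last option does not occur if $R$ is a matching.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ consist of a dummy position and, unless $R$ is a matching, of the ports of $\Gamma$.
The objects of $\Phi_f$ are the edges of $R$.
Edges with a common vertex share the point whose position is the port containing the corresponding end of $f$.
One edge from each component of $R$ is joined to a common dummy point.
All other points are leaves, so $\Phi_f$ is a tree.

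Apply Lemma~\ref{lm:frame}.
Take a copy of $\Gamma$ for each object used by the family, and
identify the ports that correspond to the same non-dummy point.
Then complete each member of the family that is a copy of $\Phi_f$ to an $f$-configuration using new vertices and edges.
Property (b) follows from the second part of Lemma~\ref{lm:frame}.
If (a) fails, map each copy of $\Gamma$ to some $f$ that has the color $\beta(f)$ in it.
The first part of Lemma~\ref{lm:frame} then gives a monochromatic tile.
\end{proof}

\section{Forests}
\label{sec:forests}

We begin with the tractable case.

\begin{proposition}
\label{prop:stars}
If $H$ is a star forest, then \textsc{$H$-Arrowing} is solvable in polynomial time.
\end{proposition}

\begin{proof}
Let the stars of $H$ have $s_1\ge\cdots\ge s_m$ edges, and let $h=v(H)$.
Consider tuples $(X,j,Y,Z)$ such that $X$ and $Y$ are sets of vertices, $|X|<j\le m$, $|Y|\le h^2$, and
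$Z$ is a set of at most $h^3$ edges that does not contain vertex-disjoint stars with $s_{|X|+1},\ldots,s_j$ edges.
Such a tuple \emph{certifies} a graph $R$ if every edge of $R-X$ that meets $Y$ is in $Z$ and
every vertex of $R-X$ outside $Y$ has degree less than $s_j$ in $R-X$.

A certified graph $R$ does not contain $H$.
Indeed, at least $j-|X|$ of the first $j$ stars would avoid $X$, their centers would be in $Y$, and so their edges would be in $Z$.
Conversely, suppose that $R$ does not contain $H$.
Delete vertices of current degree at least $h$ one by one while possible, and let $X$ be the set of the deleted vertices.
These can be put back in the reverse order as centers of new stars.
So, $|X|<m$ and $R-X$ has no disjoint stars with $s_{|X|+1},\ldots,s_j$ edges for some $j\le m$.
Take the least such $j$ and fix disjoint stars with $s_{|X|+1},\ldots,s_{j-1}$ edges in $R-X$.
Every vertex of degree at least $s_j$ in $R-X$ lies on one of them or has a neighbor on one of them.
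Taking these vertices as $Y$ and the edges of $R-X$ that meet them as $Z$, we obtain a tuple that certifies $R$.

Given a graph $G$, try all polynomially many pairs of a tuple $(X,j,Y,Z)$ for red and a tuple $(X',j',Y',Z')$ for blue.
We may color the edges that meet $X$ red and the other edges that meet $X'$ blue.
On the rest of $G$, the tuples only exclude colors from some edges and restrict the red degree of each vertex to an interval.
This is a degree-constrained subgraph problem, which is solvable in polynomial time~\cite{Gab83}.
\end{proof}

Fix $k\ge 4$, and set $\df(R)=(k-2)v(R)-2e(R)$.
The Erd\H os--S\'os conjecture asserts that $\df(R)\ge 0$ if $R$ misses some tree with $k$ vertices.
It was recently proven by a counting argument discovered by GPT-6 Astra; see~\cite{RioS26,Woo26,Cum26}.
We need to know where this argument has slack, and so we repeat it in the first part of the next proof.
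Call a vertex $v$ \emph{loose} if its neighbors can be split into two non-empty sets such that
vertices from different sets are not adjacent and have no common neighbor other than $v$.

\begin{lemma}
\label{lm:ES}
There is a constant $c_k$ with the following property.
If a graph $R$ has maximum degree at most $2k$ and misses a $k$-vertex tree $W$ that is not a star,
then $\df(R)\ge 0$ and $R$ has at most $c_k\df(R)$ loose vertices.
\end{lemma}

\begin{proof}
Let $N=v(R)$.
A \emph{state} is an ordering $v_1,\ldots,v_N$ of the vertices with an index $i$ such that $v_1v_i$ is an edge.
It \emph{misses} a rooted tree $U$ if $v_1,\ldots,v_i$ span no copy of $U$ rooted at $v_1$.
Let $b(U)$ be the number of states that miss $U$ divided by $N!$.
Note that $b(U)=0$ if $U$ is an edge.

Suppose that $U$ is obtained from $U'$ by joining a new root to the root of $U'$.
If a state misses $U$, then reversing $v_1,\ldots,v_i$ gives a state
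whose first $i-1$ vertices span no copy of $U'$ rooted at the first vertex.
Among such states with a given ordering, all but the one with the largest index miss $U'$.
Hence, $b(U)\le b(U')+1$.

Suppose next that $U$ is the union of non-trivial trees $U_1$ and $U_2$ that share only the root.
Consider a state that misses $U$ but not $U_1$, and
let $j\le i$ be the least index that gives, with the same ordering, a state not missing $U_1$.
For each ordering, at most one state has $j=i$.
If $j<i$, exchange the segments $v_2,\ldots,v_j$ and $v_{j+1},\ldots,v_i$, and use the index $i-j+1$.
The new state misses $U_2$.
It determines the original state, since $v_2,\ldots,v_j$ is the shortest segment after the new index that
ends with a neighbor of $v_1$ and spans a rooted copy of $U_1$ together with $v_1$.
Hence, $b(U)\le b(U_1)+b(U_2)+1$.
By induction, $b(U)\le v(U)-2$ for every $U$.
Since $b(W)=2e(R)/N$, we get $\df(R)\ge 0$.

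By considering both ends of a longest path in $W$,
we find a vertex whose neighbors are $s$ leaves and one non-leaf $z$, where $2\le 2s\le k-2$.
Let $U$ be the star formed by the edges at this vertex, and root both $U$ and $W$ at $z$.
Then $b(W)\le b(U)+k-s-2$, which means that
\[\df(R)\ge sN-Nb(U).\]
The number $Nb(U)$ is the sum, over ordered adjacent pairs $(v,w)$,
of the probability that a random state with $v_1=v$ and $v_i=w$ misses $U$.
This can happen only if fewer than $s$ neighbors of $w$ other than $v$ precede $w$,
which has probability at most $s/\deg w$.
These bounds sum to at most $sN$.

Let $v$ be a loose vertex with a neighbor $w'$ of degree larger than $s$, and let $w$ be a neighbor of $v$ from the other set.
With probability at least $1/(3k)!$, the vertex $w$ is preceded by $w'$ and by $s$ neighbors of $w'$ other than $v$,
but by none of its own neighbors other than $v$.
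Such a state is counted in our bound although it does not miss $U$.
So, there are at most $(3k)!\df(R)$ loose vertices of this kind.

From the other loose vertices, choose at least a fraction $1/(4k^2+1)$ so that their pairwise distances are at least three.
Delete the chosen vertices together with their neighbors.
Each chosen vertex $v$ decreases $\df$ by at least $(k-2)(\deg v+1)-2s\deg v\ge 1$, and
$\df$ of the resulting graph is non-negative.
Hence, at most $\df(R)$ vertices were chosen.
\end{proof}

Call a coloring \emph{good} if each of the two colors misses some $k$-vertex tree that is not a star.
The graph $K_{k-1}$ with a pendant edge contains every $k$-vertex tree.
So, in a good coloring, all edges that leave a monochromatic $K_{k-1}$ have the opposite color.

\begin{lemma}
\label{lm:terminal}
There is a graph with six vertices, called terminals, that has exactly two good colorings.
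These differ by exchanging the colors, each of their non-trivial monochromatic components is $K_{k-1}$,
three terminals are incident only with red edges, and three only with blue edges.
\end{lemma}

\begin{proof}
Let $J$ be a connected $(k-1)$-regular bipartite graph of sufficiently large girth.
Choose three edges outside a spanning tree of $J$ that are sufficiently far apart.
Each vertex of $J$ corresponds to a clique $K_{k-1}$ of the line graph of $J$.
Split each of the three chosen vertices of the line graph into two terminals, one for each of its two cliques.
Coloring the cliques according to the sides of $J$ gives two colorings with the required properties.

Consider any good coloring.
The values of $\df$ for its two spanning color classes sum to $6(k-2)$, so
at most $6kc_k$ vertices are loose in some color by Lemma~\ref{lm:ES}.
Say that a vertex is \emph{uniform} in a clique if all its edges in this clique have the same color.
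A clique with at most one non-uniform vertex is monochromatic.
A vertex that has edges of the same color in both of its cliques is loose in this color, and
every other non-terminal vertex is uniform in both of its cliques.
Hence, at most $12kc_k$ cliques are not monochromatic.

These cliques induce a forest in $J$ without the three chosen edges, and
each component of this forest contains at most one terminal.
If the forest is not empty, then it has a clique all of whose vertices but at most one lie also in monochromatic cliques.
These vertices are uniform in it, which is a contradiction.
So, all cliques are monochromatic.
Since intersecting cliques have different colors, the spanning tree leaves only two colorings.
\end{proof}

\begin{lemma}
\label{lm:trees}
Given a palette $\PP$, we can construct in polynomial time a graph $G_0$ with the following properties.
If $G_0$ has a good coloring, then $\PP$ has a homomorphism to $\NAE$.
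If $\PP$ has a homomorphism to $\NAE$, then $G_0$ has a coloring in which
each monochromatic component is a star or has fewer than $k$ vertices.
\end{lemma}

\begin{proof}
The \emph{value} of a terminal is the color that is absent at it in the graph from Lemma~\ref{lm:terminal}.
In a good coloring of a larger graph, every additional edge at a terminal has the value of this terminal.
For each element $x$ of $\PP$, take a long sequence of copies of this graph and
join consecutive copies by an edge between two terminals, using each terminal at most once.
The result has two good colorings, and each copy retains unused terminals of both values.
We regard the value of one fixed terminal as the value of $x$.

Let $(x,y,z)$ be a triple of $\PP$.
If $k\ge 5$, add a copy of every $k$-vertex tree.
Identify the vertices in the larger side of its bipartition, of which there are at least three,
with unused terminals that carry the values of $x$, $y$ and $z$, using each of the three at least once.
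If these values are equal, then one color contains all $k$-vertex trees.
Otherwise, the monochromatic components of the added trees are proper subtrees.

If $k=4$, add an edge $uu'$.
Join $u$ to an unused terminal with the value of $x$, join $u'$ to one with the value of $z$, and
join each of $u$ and $u'$ to a separate unused terminal with the value opposite to that of $y$.
If the three values are equal, then either color of $uu'$ creates a monochromatic path with four vertices.
Otherwise, one of $u$ and $u'$ sees a single color, and giving the other color to $uu'$ creates only stars.
\end{proof}

The hardness for forests follows by adding a large tree that takes care of the star components.

\begin{theorem}
\label{thm:forests}
If $H$ is a forest that is not a star forest, then \textsc{$H$-Arrowing} is coNP-complete.
\end{theorem}

\begin{proof}
Let $h=v(H)$, and let $k$ be the largest order of a component of $H$ that is not a star.
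Given a palette $\PP$, let $G_1$ be the disjoint union of the graph $G_0$ from Lemma~\ref{lm:trees} and
the complete rooted $2h$-ary tree of depth $h$.
Let $G$ consist of $2h$ disjoint copies of $G_1$.
Every tree is a union of two star forests.
So, if $\PP$ has a homomorphism to $\NAE$, then $G$ has an $H$-free coloring.

Conversely, consider an $H$-free coloring of $G$.
In some copy of $G_1$, each color misses a component of $H$,
since otherwise one color would contain all components in each of $h$ copies.
If one color missed a star component, then the other color would contain all components of $H$ inside the $2h$-ary tree.
Hence, both colors miss trees that are not stars and have at most $k$ vertices.
It follows that the coloring of this copy of $G_0$ is good, and $\PP$ has a homomorphism to $\NAE$.
\end{proof}

\section{Graphs with cycles}
\label{sec:cycles}

In this section, $H$ is a fixed graph that contains a cycle.
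We use the notions from Section~\ref{sec:prelim} with $n=v(H)$ and
\[d=\max\left\{\frac{e(F)-1}{v(F)-2}:\ F\subseteq H,\ v(F)\ge 3\right\}>1.\]
Thus, $H$ is sparse and it has a tight subgraph.
We fix the following objects.
\begin{itemize}
\item Let $A$ be a tight subgraph of $H$ with the fewest vertices. A \emph{cell} is a copy of $A$.
      Cells are prime by Lemma~\ref{lm:prime}.
\item Let $p$ be the largest number of edges of a tight subgraph of $H$ that contains a cell.
      A \emph{plate} is any tight graph with $p$ edges that contains a cell.
\item Let $H_*$ be the union of all plates in $H$, and let $t$ be the largest number of edges of a block of $H_*$.
      A \emph{cluster} is any $2$-connected union of plates that has $t$ edges.
\item Let $B$ be a block of $H$ that contains a cluster and has the most edges among such blocks.
\end{itemize}
The colorings that we construct will avoid $H$ because they avoid $B$.
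We first find three forests in $H$, which will play the role of $R$ in Lemma~\ref{lm:amalgam}.

\begin{lemma}
\label{lm:cells}
Any $k\ge 1$ cells in $H$ cover at least $k(v(A)-2)+2$ vertices.
Moreover, the edges of $H$ can be partitioned into sets $E_1$, $E_2$ and $E_3$, each of which meets every cell.
\end{lemma}

\begin{proof}
We show that any family of cells can be listed so that each cell shares at most one edge with the earlier ones.
We may assume that the family is connected by shared edges, and list it so that each cell but the first shares an edge with an earlier one.
Suppose that the union $U$ of the cells listed so far is tight and is assembled from them.
The next cell $K$ satisfies $\delta(U\cap K)=-\delta(U\cup K)\le 0$, so $U\cap K$ is an edge or the whole of $K$.
The latter is impossible, since $K$ is prime and induced, and so it would be one of the earlier cells.
Hence, $U\cup K$ is again tight and assembled from its cells.

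It follows that $k$ cells cover at least $k(e(A)-1)+1=dk(v(A)-2)+1$ edges, which gives the first assertion as $H$ is sparse.
The partition is built greedily along the list of all cells.
\end{proof}

A forest in a graph is \emph{chordless} if every cycle of the graph has at least two edges outside the forest.

\begin{lemma}
\label{lm:S}
The graph $H$ has a chordless forest $S$ that contains an edge of every cell.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:cells} and Hall's Theorem, we can choose $v(A)-2$ vertices in each cell so that the chosen sets are disjoint.
If $A$ has no vertex cover of size two, then each of the sets spans an edge of its cell, and $S$ can be taken to be a matching.
Otherwise, $A$ is a triangle or $K_{2,m}$ with $m\ge 2$, since it is prime.

Let $F$ be any graph with a family $\cal K$ of copies of $A$.
For a set $X$ of vertices, let $w(X)$ be the number of edges inside $X$,
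increased by the number of members of $\cal K$ inside $X$ if $A=K_{2,m}$.
Suppose that
\begin{equation}
w(X)\le 2|X|-3\quad\mbox{whenever }|X|\ge 2.
\label{eq:w}
\end{equation}
This holds for $H$ and its cells: either $d=2$, or $d=2-1/m$ and $X$ contains at most $(|X|-2)/m$ cells.
We show by induction on $v(F)$ that $F$ has a chordless forest that meets every member of $\cal K$ and uses only edges of members.
We may assume that $\cal K$ is not empty.

By \eqref{eq:w}, there is a vertex $z$ of degree at most three that has degree two in every member containing it.
To see this for $m\ge 3$, let each member add one to the degrees of its two vertices of degree $m$;
the increased degrees sum to at most $4v(F)-6$.
The two neighbors of $z$ in a member $K$ will be called the \emph{pair} of $K$.
If $A$ is a triangle, the pair is an edge.
If $A=K_{2,m}$, process the members $K$ containing $z$ one by one, removing $K$ from $\cal K$ and adding its pair to $F$ as an edge.
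This edge is new by \eqref{eq:w} applied to $V(K)$.
The condition \eqref{eq:w} is preserved, because every set $X$ that contains the pair but not all of $V(K)$ satisfies
\[w(X)+1\le w(X\cup V(K))-2|V(K)\setminus X|\le 2|X|-3.\]
Since \eqref{eq:w} excludes $K_4$, there are at most two pairs.

Apply induction to the resulting graph without $z$ and to the members avoiding $z$, and let $S'$ be the obtained forest.
If a pair belongs to $S'$, then its member is a triangle met by $S'$, and we disregard it.
The two vertices of any remaining pair are not connected in $S'$.
If no pair remains, we are done.
If two pairs remain, let $y$ be their common vertex.
If one remains, let $y$ be a vertex of it that is not connected in $S'$ to the third neighbor of $z$, if there is any.
In both cases, $y$ is connected in $S'$ to no other neighbor of $z$, and $S'+zy$ is the sought forest.
\end{proof}

\begin{lemma}
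\label{lm:M}
The graph $H$ has a matching $M$ such that the graph $H-M$, obtained by deleting the edges of $M$, has the following properties.
\begin{itemize}
\item[(a)] It contains no cluster.
\item[(b)] Each of its components has a vertex not covered by $M$.
\item[(c)] Call an edge \emph{heavy} if it lies in a plate of $H-M$.
           If a cycle of $H$ consists of heavy edges and edges of $M$, then it has no edge of $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Two plates in $H$ share at most one vertex, as otherwise their union would be a larger tight graph.
Root the components of $H_*$, and consider a block $U$ of $H_*$ with top $r$ that consists of $k$ plates.
Let $\omega$ be the sum of the orders of these plates minus $v(U)$.
Then $0\le\delta(U)=(k-1)(2d-1)-d\omega$.
So, the number of incidences of the plates with $r$ and with the vertices that lie in two or more of them is at most
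\[2\omega+1\le (k-1)(4-2/d)+1<k(4-2/d).\]
Each plate has at least $4-2/d$ vertices, since a plate with three vertices forces $d=2$.
Hence, some vertex $u\ne r$ lies in only one plate of $U$.
Choose a neighbor $v\ne r$ of $u$ in this plate, and let $M$ consist of the edges $uv$ chosen for all blocks $U$.

The edges of $M$ avoid the tops of their blocks, so $M$ is a matching that covers no root.
Every cluster in $H$ is a block of $H_*$, which gives (a).
Each block loses a single edge, so $H-M$ has the same components as $H$, which gives (b).
A cycle as in (c) that passes through $uv$ lies in $H_*$ and so in $U$.
However, no other edge of $U$ at $u$ is heavy or in $M$.
\end{proof}

\begin{lemma}
\label{lm:I}
The graph $H$ has an independent set $I$ such that $H-I$ does not contain $B$ and the set $Q$ of edges that meet $I$ is a forest.
Moreover, if the ends of an edge of $H-I$ are connected in $Q$, then they have a common neighbor in $I$.
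\end{lemma}

\begin{proof}
Root the components of $H$ and process the blocks starting from the roots.
If the top of a block is not in $I$, add another vertex of the block to $I$.
Then each block has exactly one vertex in $I$, so each edge and each cycle has at most one.
In addition, every copy of $B$ in $H$ is a block by the choice of $B$.
\end{proof}

We next construct a paired graph $\Sigma$, which will be our substitute for a signal sender.
Let $\Gamma_0$ consist of two disjoint ports, one with the labels $1$ and $2$ and the other with $3$ and $4$.
Ports have \emph{level} $0$.
For $s=1,\ldots,2n+1$, obtain $\Gamma_s$ from $\Gamma_{s-1}$ by Lemma~\ref{lm:amalgam} with $L=n^2$,
with $D$ consisting of both orientations of all edges of level $s-1$, and with
\begin{itemize}
\item $R=M$ and $\lambda(f)=1$, if $s<2n$ is odd,
\item $R=Q$, oriented away from $I$, and $\lambda(f)$ equal to the label of the head of $f$, if $s$ is even, and
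\item $R=S$ and $\lambda(f)$ equal to the label of the head of $f$, if $s=2n+1$.
\end{itemize}
The new tiles and their own edges have level $s$, and levels are kept in all copies made later.
We speak of $M$-tiles, $Q$-tiles and $S$-tiles, and we call the edges of level $2n+1$ \emph{final}.
Each edge of level $2n$ or $2n+1$ has the same label at both ends.
We remark that forcing the edges at a vertex by means of stars, as the $Q$-tiles do, appears for cliques in~\cite{FoxGLPS14}.

Starting with $\Gamma_{2n+1}$, perform the following step for each of the four labels in turn.
Apply Theorem~\ref{thm:girth} with $L=n^2$ to the graph formed by the final edges with this label, and
extend each member of the family to a copy of the current paired graph.
Two copies share the ports of the common vertices of their members, and they share no other vertices.
This is well defined because no port has two vertices with the same label.
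The graph obtained after the four steps is $\Sigma$.

\begin{lemma}
\label{lm:force}
In every $H$-free coloring of $\Sigma$,
some port with the labels $1$ and $2$ has the same color as some port with the labels $3$ and $4$.
\end{lemma}

\begin{proof}
Undoing the last four steps, we find a copy of $\Gamma_{2n+1}$ in which all final edges with the label $i$ have the same color $\alpha_i$.
By Lemma~\ref{lm:amalgam}(a), it contains a copy of $\Gamma_{2n}$ in which
the edges of level $2n$ with the label $i$ have the color opposite to $\alpha_i$.
Since both orientations were used, this copy contains a copy of $\Gamma_{2n-1}$ in which
every edge of level $2n-1$ that has an end with the label $i$ has the color $\alpha_i$.
In particular, adjacent edges of level $2n-1$ have the same color.
By Lemma~\ref{lm:M}(b) and the choice of $\lambda$, they all have the color $\alpha_1$.
Repeated use of Lemma~\ref{lm:amalgam}(a) now gives, for $s=2n-2,\ldots,0$,
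a copy of $\Gamma_s$ in which all edges of level $s$ have the same color.
\end{proof}

The \emph{standard coloring} of $\Sigma$ makes the edges of even levels red and those of odd levels blue.
An edge of $\Sigma$ is \emph{heavy} if it is an own edge of an $M$-tile and corresponds to a heavy edge of $H$.
We analyze the standard coloring in the \emph{quotient} of $\Sigma$, which is the multigraph obtained by contracting all ports.
Let $\overline\Sigma$ be its underlying simple graph.
The construction has the following properties.
\begin{itemize}
\item[(P1)] An edge of level $s$, $1\le s\le 2n$, is an own edge of exactly one tile, and all other tiles containing it have level $s+1$.
\item[(P2)] A tile of level at least two has at most one vertex in each port.
            Parallel edges of the quotient are own edges of the same tile of level one.
\item[(P3)] Every induced prime subgraph of $\overline\Sigma$ with at most $n$ vertices lies in the image of a tile.
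\end{itemize}
The first two properties follow from Lemma~\ref{lm:amalgam}(b) and Theorem~\ref{thm:girth}, applied to two configurations or members.
We verify (P3) step by step.
Cover the edges of the subgraph with at most $n^2$ configurations and list them as in Lemma~\ref{lm:amalgam}(b).
Add each configuration by adding first its copy of $\Gamma_{s-1}$ that meets the earlier ones, then its tile, and then its other copies.
This shows that the image of their union is assembled from images of tiles and of copies of $\Gamma_{s-1}$,
so the subgraph lies in one of them.
In the last four steps, the same follows from Theorem~\ref{thm:girth}.

Let $Z$ be a cycle of the quotient of length between $3$ and $n$.
Since induced cycles are prime, (P3) allows us to cut $Z$ along non-crossing chords in $\overline\Sigma$
into cycles, called \emph{faces}, each of which lies in the image of a tile.
We always use as few faces as possible and assign such a tile to each face.
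There are at most $n-2$ faces, they form a tree under sharing chords, and adjacent faces have different tiles.
We will need one more property.
\begin{itemize}
\item[(P4)] If $s$ is odd and $Z$ has no edge of level $s$, then no face has an edge of level $s$.
\end{itemize}
Indeed, a face that has an edge of level $s$ has at least two, because $M$ and $S$ are chordless and $Q$ is an edge cut.
These edges would be chords, so the tree of faces would have a subgraph of minimum degree at least two.

We say that a cycle of the quotient \emph{lifts} if its edges form a cycle in $\Sigma$.
If $Y$ is a cycle of $\Sigma$, then each of its non-port edges lies on a cycle of the quotient made of edges of $Y$.
If this cycle lifts, then it is the whole of $Y$.

\begin{lemma}
\label{lm:cycles}
Let $Y$ be a cycle of $\Sigma$ of length at most $n$.
\begin{itemize}
\item[(a)] If $Y$ is red, then it consists of own edges of one $Q$-tile.
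\item[(b)] If each edge of $Y$ is heavy or a port, then $Y$ consists of own edges of one $M$-tile.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be a cycle of the quotient made of edges of $Y$.
In (a), $Z$ has length at least three by (P2).
By (P4), all its faces are red, so they consist of own edges of $Q$-tiles.
By (P1), there is only one face, and $Z$ lifts.

In (b), suppose first that $Z$ has length at least three.
No face lies in an $S$-tile by (P4).
Take a face whose tile has the largest level.
By (P1), no own edge of this tile is a chord bounding the face, so all own edges on the face belong to $Z$ and are heavy.
The face has an own edge as the borrowed edges form a forest, and hence the tile is an $M$-tile.
The face now corresponds to a cycle of $H$ that consists of heavy edges and edges of $M$,
where the edges of $M$ are contracted if the tile has level one.
By Lemma~\ref{lm:M}(c), this cycle has no edge of $M$.
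So, the face is $Z$, and $Z$ lifts.
If $Z$ has length two, then it lies in a tile of level one by (P2), and Lemma~\ref{lm:M}(c) applies in the same way.
\end{proof}

\begin{lemma}
\label{lm:plates}
The standard coloring of $\Sigma$ is thin, and all edges of every blue plate with at most $n$ vertices are heavy.
\end{lemma}

\begin{proof}
We first show by induction on $s\le 2n$ that $\Gamma_s$ is thin and that
each of its blue tight subgraphs with at most $n$ vertices consists of own edges of one $M$-tile.
This is clear for $s=0$.
Any subgraph to be considered is covered by at most $n^2$ configurations.
If $s$ is odd, their union is assembled from tiles, pendant ports and copies of $\Gamma_{s-1}$,
and every edge used for gluing is red.
Tiles are sparse, so Lemma~\ref{lm:thin} applies.

If $s$ is even, let $\Gamma^-$ be the union of the copies of $\Gamma_{s-1}$ in these configurations.
It is assembled from these copies by gluing along ports, so Lemma~\ref{lm:thin} applies to it.
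All blue edges of the configurations are in $\Gamma^-$.
It remains to exclude a minimal non-sparse subgraph $F$ whose only red edge is an own edge $x_1x_2$ of a new tile.
The graph $F'=F-x_1x_2$ is connected by Lemma~\ref{lm:prime}.
By Lemma~\ref{lm:amalgam}(b), different components of $Q$ in the tile are not connected in $\Gamma^-$.
So, Lemma~\ref{lm:I} shows that $x_1$ and $x_2$ have a common neighbor $u\in I$ in the tile.
In particular, $H$ has a triangle and $d\ge 2$.
The port of $u$ separates $x_1$ from $x_2$ in $\Gamma^-$.
Hence, $F'$ is the union of two blue graphs that contain $x_1$ and $x_2$, respectively, and share only one or both vertices of this port.
If they share one, then $\delta(F')\ge d-1\ge 1$.
If they share both, then $\delta(F')\ge 1+1-1$, since $\Gamma^-$ is thin and the port is red.
So, $\delta(F)\ge 0$, a contradiction.

Now let $F$ be a $2$-connected subgraph of $\Sigma$ with at most $n$ vertices.
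Suppose first that $F$ has no final edge.
By (P4), no cycle in its image has a face in an $S$-tile.
Adjacent faces then lie in the same copy of $\Gamma_{2n}$, so each block of the image lies in one such copy.
Thus, $F$ together with the ports that meet it is assembled from subgraphs of copies of $\Gamma_{2n}$ by gluing along ports.
By Lemma~\ref{lm:thin}, $F$ is sparse if it has at most one red edge, and its edges are heavy if it is a blue plate.

Suppose next that $F$ has a final edge $g$.
The levels of the tiles of adjacent faces differ by at most one.
So, for every cycle of the quotient of length at most $n$ through $g$, all faces lie in tiles of level larger than $n$.
By (P2), two consecutive edges of a cycle with such faces have a common end in $\Sigma$, i.e., the cycle lifts.
It follows that $F$ contains no port and that its image is $2$-connected.
Let $K$ be the subgraph of $\overline\Sigma$ induced by the vertices of this image.
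Each edge of $K$ lies on a cycle of $K$ through $g$, so it has level at least $n$.
Therefore, all cycles of $K$ lift.
Any two edges of $K$ at a port are consecutive on one of these cycles, so $F$ has at most one vertex in each port.
Thus, we may view $F$ as a spanning subgraph of $K$.
By (P2) and (P3), all induced prime subgraphs of $K$ are subgraphs of $H$.
Hence, $K$ and $F$ are sparse by Lemma~\ref{lm:prime}, which completes the proof that $\Sigma$ is thin.

Finally, suppose that this graph $F$ is a blue plate.
Then $F=K$, so all faces of its cycles are blue.
A blue cycle in a tile consists of own edges, so adjacent faces have the same level, and all edges of $F$ are final.
A cell in $F$ is an induced prime subgraph, and by (P3) it consists of own edges of an $S$-tile.
This contradicts Lemma~\ref{lm:S}.
\end{proof}

We can now describe the reduction.

\begin{theorem}
\label{thm:cycles}
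Let $H$ be a graph that contains a cycle.
There exist a $2$-connected block $B$ of $H$ and a polynomial time algorithm that, given a palette $\PP$, outputs a graph $G$ such that
\begin{itemize}
\item if $G$ has an $H$-free coloring, then $\PP$ has a homomorphism to $\NAE$, and
\item if $\PP$ has a homomorphism to $\NAE$, then $G$ has a $B$-free coloring.
\end{itemize}
\end{theorem}

\begin{proof}
Let $B$ and $\Sigma$ be as above; note that they depend only on $H$.
Let $N$ be the number of ports of $\Sigma$, and number the ports so that exactly the first $N'$ have the labels $1$ and $2$.
The elements of the structure $\mathbb B$ are the non-constant colorings of $H$.
For each ordered pair $(e,e')$ of edges of $H$, the structure has an $N$-ary relation $R_{e,e'}$.
This relation contains $(\beta_1,\ldots,\beta_N)$ if $\Sigma$ has an $H$-free coloring in which
the $i$-th port has the color $\beta_i(e)$ for $i\le N'$ and the color $\beta_i(e')$ for $i>N'$.

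Let $\PP=(C,T)$, and let $E_1$, $E_2$ and $E_3$ be the sets from Lemma~\ref{lm:cells}.
For a triple $\tau=(x_1,x_2,x_3)\in T$ and an edge $e\in E_i$, write $\tau(e)=x_i$.
The elements of the structure $\mathbb X$ are the triples in $T$.
Whenever $\tau(e)=\tau'(e')$, where possibly $\tau=\tau'$,
the relation $R_{e,e'}$ of $\mathbb X$ contains the tuple that consists of $N'$ entries $\tau$ followed by $N-N'$ entries $\tau'$.
Apply Theorem~\ref{thm:Kun} with $g=2n^2$ to get $\mathbb X'$.
The graph $G$ has a separate copy of $H$ for each element of $\mathbb X'$.
For each tuple in a relation $R_{e,e'}$ of $\mathbb X'$, we add a copy of $\Sigma$ and
identify its $i$-th port with an edge of the copy of $H$ given by the $i$-th entry,
namely with $e$ if $i\le N'$ and with $e'$ otherwise.

An $H$-free coloring of $G$ gives a homomorphism from $\mathbb X'$ to $\mathbb B$.
So, there is also a homomorphism $\tau\mapsto\beta_\tau$ from $\mathbb X$ to $\mathbb B$.
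By Lemma~\ref{lm:force}, $\tau(e)=\tau'(e')$ implies $\beta_\tau(e)=\beta_{\tau'}(e')$.
Hence, there is a function $\varphi$ on $C$ such that $\beta_\tau(e)=\varphi(\tau(e))$ for all $\tau$ and $e$.
Since no coloring $\beta_\tau$ is constant, $\varphi$ is a homomorphism from $\PP$ to $\NAE$.

Conversely, let $\varphi$ be a homomorphism from $\PP$ to $\NAE$, and fix a homomorphism from $\mathbb X'$ to $\mathbb X$.
If an element of $\mathbb X'$ is mapped to $\tau$, give the color $\varphi(\tau(e))$ to each edge $e$ of its copy of $H$.
No cell in these copies of $H$ is monochromatic, and all ports of each copy of $\Sigma$ get the same color.
Extend the coloring to each copy of $\Sigma$ by the standard coloring, with the colors exchanged if its ports are blue.

Suppose that $G$ contains a monochromatic copy $B'$ of $B$; by symmetry, let it be blue.
Take at most $n^2$ copies of $\Sigma$ and $H$ that cover the edges of $B'$, and add the copies of $H$ that contain their ports.
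By the girth of $\mathbb X'$, their union is assembled from them by gluing along ports.
In particular, if a cycle of $B'$ has a non-port edge in a copy of $\Sigma$,
then each of its maximal subpaths outside this copy joins the two ends of a port.
Replacing these subpaths with the ports gives a cycle of length at most $n$ in the copy.

If $B'$ has a non-port edge in a copy of $\Sigma$ with blue ports,
then Lemma~\ref{lm:cycles}(a), with the colors exchanged, shows that
every cycle of $B'$ through this edge consists of own edges of the $Q$-tile that owns it.
Then $B$ is contained in $H-I$, contrary to Lemma~\ref{lm:I}.

Hence, $B'$ is covered by the copies of $H$ and the copies of $\Sigma$ with red ports.
By Lemmas~\ref{lm:thin} and~\ref{lm:plates}, each plate in $B'$ lies in one of these copies.
The copies of $H$ have no blue cell, so the plate lies in a copy of $\Sigma$ and its edges are heavy.
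Thus, all edges of a cluster in $B'$ are heavy.
Fix one of them.
By Lemma~\ref{lm:cycles}(b), every cycle of the cluster through this edge consists of own edges of the $M$-tile that owns it.
So, $H-M$ contains a cluster, contrary to Lemma~\ref{lm:M}(a).
\end{proof}

Proposition~\ref{prop:stars} and Theorems~\ref{thm:forests} and~\ref{thm:cycles} together give the classification.

\begin{theorem}
\label{thm:main}
Let $H$ be a graph.
If every component of $H$ is a star or an isolated vertex, then \textsc{$H$-Arrowing} is solvable in polynomial time.
Otherwise, \textsc{$H$-Arrowing} is coNP-complete.
\end{theorem}

\section{Example application}
\label{sec:example}

Our reductions leave a gap between their two outcomes, and so they also apply to some off-diagonal problems.
The problem \textsc{$(F,H)$-Arrowing} asks whether every coloring of an input graph contains a red copy of $F$ or a blue copy of $H$.

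\begin{corollary}
\label{cor:pairs}
The problem \textsc{$(F,H)$-Arrowing} is coNP-complete in each of the following cases.
\begin{itemize}
\item The graphs $F$ and $H$ contain cycles, and every block of either of them is a subgraph of the other.
\item The graphs $F$ and $H$ are trees of the same order, and neither is a star.
\end{itemize}
\end{corollary}

\begin{proof}
In the first case, apply Theorem~\ref{thm:cycles} to the disjoint union of $F$ and $H$.
The block $B$ is contained in both graphs, so a $B$-free coloring has no red $F$ and no blue $H$.
In turn, a coloring with no red $F$ and no blue $H$ has no monochromatic copy of their disjoint union.
The second case follows from Lemma~\ref{lm:trees}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Theorem~\ref{thm:main} concerns one target graph and two colors.
We do not classify \textsc{$(F,H)$-Arrowing} for all pairs.
The graph $\Sigma$ is used with both the standard coloring and its opposite, and
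this symmetry is lost when the targets have different blocks.
We expect that the problem is coNP-complete whenever both $F$ and $H$ contain cycles.
Pairs in which one target is a tree are more delicate,
since the problem is solvable in polynomial time for the path with three vertices and the triangle~\cite{Has24}.

The classification must also be different for three or more colors.
Avoiding a monochromatic star with two edges then amounts to finding a proper edge coloring,
which is NP-complete already for three colors~\cite{Hol81}.
It would be interesting to know whether all tractable targets are star forests for every number of colors.

\end{document}
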